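\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\nn}{\nonumber}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}

\title{Sum rules for the vector current:\\ the strange mass correction to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the quadratic quark mass correction to the vector and axial-vector correlators to all orders in $\alpha_s$ in the large-$\beta_0$ limit. For the strange vector current its Borel transform has only three poles. In this limit we derive the difference between contour improved and fixed order perturbation theory in the strange mass sum rule, and we identify all polynomial weights for which the mass series converges. For these weights the fixed order series gives the correct sum, whereas standard contour improvement misses a term of relative order $\Lambda^2/r^2$. A modified contour improvement removes this defect, and we apply it to the four-loop series of full QCD.
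\end{abstract}

\section{Introduction}

Owing to lattice QCD, the strange quark mass is now known to one per cent, $m_s(2\,{\rm GeV})=93.5\pm0.8$ MeV \cite{PDG}. Sum rules which extract it from $e^+e^-$ or $\tau$ data are far less precise. One obstacle is the poor behaviour of the perturbative series multiplying $m_s^2$ \cite{PP}, which also affects the inclusive determination of $|V_{us}|$.

In the vector channel, the finite energy sum rule goes back to Narison \cite{Narison}. Eidem\"uller, Jamin and Schwab \cite{EJS} found that its mass term differs by more than 50\% between fixed order perturbation theory (FOPT) and contour improved perturbation theory (CIPT) \cite{CIPT}. They adopted CIPT, whose terms decrease faster, and obtained $139\pm31$ MeV. The series has since been extended from three loops \cite{CK} to four \cite{BCK03,BCK04,BCK05}, without becoming better behaved. In the related $\tau$ channel a comparison with lattice data favours a fixed scale \cite{HLMZ}, and this choice was taken over for $e^+e^-$ in \cite{Boito}.

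For massless quarks the analogous question has been answered, starting from the all-order Adler function in the large-$\beta_0$ limit \cite{Adler}. Renormalon models favour FOPT \cite{BJ} and weights without a linear term \cite{BBJ}. CIPT was shown to conflict with the operator product expansion (OPE) \cite{HR,GHM}, and the conflict can be reduced by redefining the gluon condensate \cite{GC}. All-order results also exist for the scalar correlator \cite{BKM}, which is the work closest to ours, and for heavy quarks \cite{heavy}. We know of none for the $m^2/Q^2$ term on which the vector sum rule rests.

We derive this term in sections 2.2 and 2.3, for two arbitrary quark masses, and use it in section 2.4 to compare CIPT with FOPT. In section 3 we construct sum rules whose mass series converges, and sum it in closed form. These results are exact in the large-$\beta_0$ limit. For full QCD, section 4 provides four-loop evidence but no proof. We do not fit data and give no new value of $m_s$.

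\section{Finite energy sum rules}

\subsection{Definitions}

Let $\Pi$ be the coefficient of $q_\mu q_\nu$ in the correlator of $j_\mu=\bar\psi_1\gamma_\mu\psi_2$, that is, its spin $0+1$ component. With $Q^2=-q^2$, $a=\alpha_s(Q^2)/\pi$ and $\overline{\rm MS}$ masses $m_i=m_i(Q^2)$, we write its dimension 2 part as
\begin{equation}\label{def}
\Pi^{(2)}=-\frac{3}{4\pi^2Q^2}\Big[(m_1^2+m_2^2)\,C(a)-(m_1-m_2)^2\,\Delta(a)\Big],
\end{equation}
where $C=1+\sum_{n\ge1}c_na^n$ and $\Delta=\sum_{n\ge1}\Delta_na^n$. The non-singlet axial correlator follows from $m_2\to-m_2$. The coefficients $c_n$ and $\Delta_n$ are polynomials of degree $n-1$ in $n_f$, and hence in $\beta_0=11/4-n_f/6$. The large-$\beta_0$ limit keeps their highest terms, which amounts to first order in $1/\beta_0$ at fixed $\beta_0a$.

For the current $e_s\bar s\gamma_\mu s$ only $f(Q^2)=m_s^2\,C(a)$ enters. Consider a polynomial weight $w(x)=\sum_jw_jx^j$ with $w(0)=1$ and $w(1)=0$. We normalise the moment at radius $r^2$ as in \cite{EJS},
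\begin{equation}
6\pi i\oint_{|s|=r^2}\frac{ds}{r^2}\,w(s/r^2)\,\Pi(s)=\frac32e_s^2\big(\delta^{\rm Pert}+\delta^{m^2}+\dots\big).
\end{equation}
On the circle we put $x=s/r^2=-e^{i\varphi}$ and $Q^2=r^2e^{i\varphi}$, and $\av{\dots}$ denotes the average over $-\pi<\varphi<\pi$. Then
\begin{equation}
\delta^{m^2}=-12\,\frac{m_s^2(r^2)}{r^2}\,I,\qquad I=\frac{\av{wf}}{m_s^2(r^2)} .
\end{equation}
With all other inputs fixed, the extracted mass scales as $I^{-1/2}$. The weights of \cite{EJS} are $w^k=(1-x)^{2+k}(1+2x)$.

Let $\partial=Q^2\,d/dQ^2=x\,d/dx$. If a Laurent polynomial $y(x)$ vanishes at $x=1$, then $\av{y\,\partial f}=-\av{f\,\partial y}$. In particular,
\begin{equation}\label{adler}
\av{wf}=\av{v\,(1-\partial)f},\qquad v(x)=\sum_jw_j\,\frac{x^j-x^{-1}}{1+j} .
\end{equation}
Here $(1-\partial)f=m_s^2(1+\sum_nd_na^n)$ is the mass term of the Adler function. CIPT at order $N$ truncates this series at $n=N$ and keeps the running along the circle. FOPT at order $N$ is the Taylor polynomial of degree $N$ of that result in $a(r^2)$. We shall also need
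\begin{equation}\label{Omega}
\Omega_y(u)=\av{y\,e^{-iu\varphi}}=\frac{\sin\pi u}{\pi}\sum_j\frac{y_j}{u-j} .
\end{equation}
This function is entire and of exponential type. It satisfies $\Omega_y(p)=(-1)^py_p$ at integer $p$, and \eqref{adler} gives $\Omega_w=(1+u)\Omega_v$.

\subsection{Theoretical contributions}

The highest power of $n_f$ comes from one gluon dressed with a chain of massless quark loops. Mass insertions in these loops and singlet diagrams have fewer powers of $n_f$. As usual \cite{Adler,chain}, all chains are generated by the two-loop diagrams with gluon propagator $\delta_{\alpha\beta}/(k^2)^{1+u}$. The $k_\alpha k_\beta$ part cancels in their sum by gauge invariance.

We work in Euclidean space with $q^2=1$ and $S_i(p)=(m_i-i\gamma\cdot p)/(p^2+m_i^2)$. The correlator is $P_{\mu\nu}=(\delta_{\mu\nu}-q_\mu q_\nu)\Pi+\delta_{\mu\nu}\Pi_L$, so that
\begin{equation}\label{proj}
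3\Pi=P_{\mu\mu}-4q_\mu q_\nu P_{\mu\nu}=P_{\mu\mu}+4(m_1-m_2)^2P_S .
\end{equation}
The second step is the Ward identity. At order $m^2$, $P_S$ is the massless scalar correlator and the contact terms are scaleless.

Put $p_3=p_1+q$, $p_4=p_2+q$, $D_i=p_i^2$ and $D_5=(p_1-p_2)^2$. The vertex diagram and the self-energy diagram on line 1 contain, respectively,
\begin{align}
&{\rm Tr}\,[\gamma_\mu S_1(p_1)\gamma_\alpha S_1(p_2)\gamma_\mu S_2(p_4)\gamma_\alpha S_2(p_3)],\nn\\
&{\rm Tr}\,[\gamma_\mu S_1(p_1)\gamma_\alpha S_1(p_2)\gamma_\alpha S_1(p_1)\gamma_\mu S_2(p_3)],
\end{align}
each with the factor $N_cC_Fg^2=16\pi^2a$. The other self-energy diagram follows from $m_1\leftrightarrow m_2$.

We define all integrals by dimensional regularisation. For generic $u$, a pole at $d=4$ can only come from a region whose power counting does not involve the gluon line. At order $m^2$ no such region diverges. The quark loop at fixed gluon momentum is ultraviolet finite. A soft quark line behaves at worst as $m^2/p^3$, and this remains true with a hard self-energy insertion, which is $O(p,m)$. We may therefore take the traces in four dimensions. Up to $O(m^4)$, their numerators are 16 times
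\begin{align}
&-2(p_1\!\cdot p_4)(p_2\!\cdot p_3)-m_1^2\,p_3\!\cdot p_4-m_2^2\,p_1\!\cdot p_2-m_1m_2\,(p_1+p_2)\!\cdot\!(p_3+p_4),\nn\\
&X+m_1^2\,(4p_1-p_2)\!\cdot p_3+4m_1m_2\,(p_1\!\cdot p_2-D_1),
\end{align}
where $X=2(p_1\!\cdot p_2)(p_1\!\cdot p_3)-D_1\,p_2\!\cdot p_3$. For massless scalar currents the numerators are $16(p_1\!\cdot p_3)(p_2\!\cdot p_4)$ and $-8X$. There the quark loop does diverge, but its pole multiplies a scaleless gluon integral.

We now expand the denominators in the masses and define
\begin{equation}
\cV[Y]=\int\frac{d^4p_1\,d^4p_2}{\pi^4}\frac{Y}{D_1D_2D_3D_4D_5^{1+u}},\qquad
\cU[Y]=\int\frac{d^4p_1\,d^4p_2}{\pi^4}\frac{Y}{D_1^2D_2D_3D_5^{1+u}} .
\end{equation}
The one-gluon terms are $P_{\mu\mu}=(a/\pi^2)[(m_1^2+m_2^2)A+m_1m_2B]$ and $P_S=(a/\pi^2)E$, with
\begin{align}
A&=\cV\Big[\frac{4(p_1\!\cdot p_4)(p_2\!\cdot p_3)}{D_1}-p_3\!\cdot p_4\Big]
+\cU\Big[(4p_1-p_2)\!\cdot p_3-X\Big(\frac2{D_1}+\frac1{D_2}+\frac1{D_3}\Big)\Big],\nn\\
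B&=-\cV[(p_1+p_2)\!\cdot\!(p_3+p_4)]+8\,\cU[p_1\!\cdot p_2-D_1],\label{ABE}\\
E&=\cV[(p_1\!\cdot p_3)(p_2\!\cdot p_4)]-\cU[X].\nn
\end{align}
In the first line we used the symmetry of $\cV$ under $p_1\leftrightarrow p_2$.

The self-energy integrals follow from the one-loop formula
\begin{equation}
\int\frac{d^4p}{\pi^2}\frac{\{1,\,p_\mu\}}{p^{2\alpha}(p-l)^{2\beta}}=\frac{\{G_0,\,l_\mu G_1\}}{(l^2)^{\alpha+\beta-2}},\qquad
G_t(\alpha,\beta)=\frac{\Gamma(2+t-\alpha)\Gamma(2-\beta)\Gamma(\alpha+\beta-2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(4+t-\alpha-\beta)} .
\end{equation}
Write $g_0=G_0(1,1+u)=1/[u(1-u)]$ and $g_1=G_1(1,1+u)=g_0/(2-u)$. One also has $G_1(2,1+u)=ug_0$ and $G_1(2+u,1)=1/(1-u^2)$. Integrating first over $p_2$, we find
\begin{gather}
\cU\Big[(4p_1-p_2)\!\cdot p_3-\frac{2X}{D_1}-\frac X{D_2}\Big]=(4g_0-3g_1-ug_0)\frac{g_0}{1+u},\nn\\
\cU\Big[\frac X{D_3}\Big]=\frac{g_1}u,\qquad\cU[p_1\!\cdot p_2-D_1]=(g_1-g_0)g_0,\qquad\cU[X]=-g_1^2 .
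\end{gather}

In the vertex integrals we substitute
\begin{align}
2p_1\!\cdot p_3&=D_1+D_3-1,& 2p_1\!\cdot p_4&=D_2+D_3-D_5-1,& 2p_3\!\cdot p_4&=D_3+D_4-D_5,\nn\\
2p_2\!\cdot p_4&=D_2+D_4-1,& 2p_2\!\cdot p_3&=D_1+D_4-D_5-1.\label{dots}
\end{align}
The one-loop formula gives $\cV[D_i]=g_0^2$ for $i\le4$, $\cV[D_1D_4]=\cV[D_2D_3]=-ug_0g_1$ and $\cV[D_1D_2]=\cV[D_3D_4]=0$. We abbreviate $K_1=\cV[1]$ and $K_0=\cV[D_5]$.

Only the first term of $A$ needs further work. We integrate by parts \cite{IBP} in $p_1$, with the vectors $p_1-p_2$ and $p_3$. Using the reflection symmetries of the diagram, this gives in $d$ dimensions
\begin{equation}
\cV\Big[\frac{D_5-D_2}{D_1}\Big]=\Big(\frac d2-2-u\Big)K_1,\qquad
\cV\Big[\frac{D_3-1}{D_1}\Big]=(d-4-u)K_1 .
\end{equation}
The difference of these relations is $\cV[2p_1\!\cdot p_4/D_1]=(d/2-2)K_1$, which vanishes at $d=4$. Shifting $u\to u-1$ shows that $\cV[2p_1\!\cdot p_4\,D_5/D_1]$ vanishes too. The last relation in \eqref{dots} therefore leads to
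\begin{equation}
\cV\Big[\frac{4(p_1\!\cdot p_4)(p_2\!\cdot p_3)}{D_1}\Big]=\cV[2p_1\!\cdot p_4]+\cV\Big[\frac{2p_1\!\cdot p_4\,D_4}{D_1}\Big]
=2g_0^2-K_0-K_1+2g_0g_1-\frac{2g_0}{1-u^2} .
\end{equation}
Collecting the terms of \eqref{ABE}, we obtain
\begin{align}
A&=g_0^2\Big[-3+\frac2{2-u}+\frac6{1+u}\Big]-K_1-\frac{K_0}2,\nn\\
B&=g_0^2\Big[-12+\frac8{2-u}\Big]+2K_1+K_0,\\
4E&=g_0^2\Big[-2-\frac4{2-u}+\frac4{(2-u)^2}\Big]+K_1 .\nn
\end{align}
The function $E$ agrees with \cite{BKM}.

By \eqref{proj}, the coefficient of $m_1^2+m_2^2$ in $\Pi$ is proportional to $A+B/2$, and that of $(m_1-m_2)^2$ to $4E-B/2$. Both $K_0$ and $K_1$ cancel in the first combination:
\begin{equation}
A+\frac B2=\frac{-9}{u(1-u^2)(2-u)},\qquad 4E-\frac B2=\frac4{u^2(2-u)^2}-\frac{K_0}2 .
\end{equation}
The remaining integral is known to be $K_0=8\sum_{l\ge1}(-1)^{l+1}l/[l^2-(1-u)^2]^2$; this is the summed form of eq.~(11) of \cite{BKM} at $\delta=u-1$. Restoring $Q^2$, the one-gluon term of $\Pi^{(2)}$ becomes
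\begin{equation}\label{onegluon}
-\frac{3a}{4\pi^2(Q^2)^{1+u}}\Big[(m_1^2+m_2^2)\frac{2F(u)}u-(m_1-m_2)^2\,\frac{16}9H(u)\Big],
\end{equation}
where
\begin{equation}\label{F}
F(u)=\frac{2}{(1+u)(1-u)(2-u)},\qquad H(u)=\sum_{l\ge2}\frac{(-1)^l\,l}{[l^2-(1-u)^2]^2} .
\end{equation}
The massless vector and scalar correlators have infinitely many double poles in $u$. In contrast, the mass correction for equal flavours has just three simple renormalon poles.

\subsection{Renormalisation and checks}

By power counting $\Pi^{(2)}$ has no overall divergence, so only the coupling and the masses need renormalisation. The mass runs as $\partial\ln m=-a\,\gamma(\beta_0a)$, with \cite{PMP}
\begin{align}
\gamma(t)&=\sum_n\gamma_nt^n=\frac{(3+2t)\,\Gamma(4+2t)}{9\,\Gamma(3+t)\,\Gamma(2+t)^2\,\Gamma(1-t)}\nn\\
&=1+\tfrac56t-\tfrac{35}{36}t^2+\big(\tfrac{83}{72}-2\zeta_3\big)t^3-\big(\tfrac{65}{48}+\tfrac53\zeta_3-3\zeta_4\big)t^4+\dots
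\end{align}
This function is analytic for $|t|<5/2$.

We use the standard formula for renormalised chains \cite{chain}. Suppose that a quantity is made finite by coupling and mass renormalisation, has Born term $m^2$, and has one-gluon term $2am^2(Q^2)^{-u}F(u)/u$ with $F(0)=1$. Then its $\overline{\rm MS}$ coefficient of $m^2(\mu^2)a^n(\mu^2)$ in the large-$\beta_0$ limit is
\begin{equation}\label{cn}
2\beta_0^{n-1}\Big\{(n-1)!\,[u^n]\Big(\frac{e^{5/3}\mu^2}{Q^2}\Big)^{u}F(u)-\frac{\gamma_n}n\Big\},
\end{equation}
where $[u^n]$ extracts a Taylor coefficient. At $\mu^2=Q^2$ this gives $c_n$. The same formula with $F\to F-8uH/9$ gives $c_n-\Delta_n$, so that $\Delta_n=\frac{16}9\beta_0^{n-1}(n-1)!\,[u^{n-1}]e^{5u/3}H(u)$. The first four orders are listed in table~\ref{tab}.

\begin{table}[ht]
\caption{Coefficients of \eqref{def} in the large-$\beta_0$ limit.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.4}
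\begin{tabular}{|c|cc|}\hline
$n$&$c_n/\beta_0^{n-1}$&$\Delta_n/\beta_0^{n-1}$\\\hline
1&$\frac83$&$\frac13$\\
2&$\frac{95}{12}$&$\frac53-\frac43\zeta_3$\\
3&$\frac{5161}{324}+\frac43\zeta_3$&$\frac{505}{54}-\frac{64}9\zeta_3$\\
4&$\frac{150979}{2592}+\frac56\zeta_3-\frac32\zeta_4$&$\frac{4772}{81}-\frac{292}9\zeta_3-20\zeta_5$\\\hline
\end{tabular}
\end{center}
\end{table}

The first three rows can be compared with direct multiloop calculations by setting $\beta_0\to-n_f/6$. For equal masses we get $8/3$ and $-95n_f/72$, in agreement with eq.~(18) of \cite{CK}. For $m_2=0$ the coefficients $c_n-\Delta_n$ become
\begin{equation}
\frac73,\qquad-\Big(\frac{25}{24}+\frac29\zeta_3\Big)n_f,\qquad\Big(\frac{2131}{11664}+\frac{19}{81}\zeta_3\Big)n_f^2,
\end{equation}
in agreement with the four-loop result in eq.~(14) of \cite{BCK03}.\footnote{We also reproduce the leading $n_f$ terms of the function $D_2^{[1]}$ of \cite{BCK03} through $a^3$. Its $a^4n_f^3$ term, as printed in the preprint, differs from ours by exactly $h_5/972$, where $h_5$ is the five-loop subtraction coefficient of \cite{BKM}. That term is not an independent test. The Ward identity fixes it from the scalar correlator and the four-loop $\Pi^{(2)}$, both of which we reproduce.} The last row is a five-loop prediction.

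The pole at $u=1$ can be checked separately. One-gluon exchange adds $\frac12g^2C_F\int d^4k\,(2\pi)^{-4}P_{\alpha\alpha}(k)/(k^2)^{1+u}$ to the vacuum energy, and the $m^2$ term of the one-loop $P_{\alpha\alpha}$ is $-9m^2/(2\pi^2)$. Differentiating with respect to $m$ gives the soft-gluon part of the quark condensate,
\begin{equation}
\delta\langle\bar ss\rangle=-\frac{3am_s}{2\pi^2}\int_0\frac{dk^2}{(k^2)^u}\simeq-\frac{3am_s}{2\pi^2(1-u)} .
\end{equation}
Inserted into the OPE term $2m_s\langle\bar ss\rangle/Q^4$ \cite{SVZ}, this reproduces the residue of \eqref{onegluon}. The leading infrared renormalon thus belongs to the quark condensate. It lies at half the distance of the gluon condensate renormalon which governs the massless series.

\subsection{CIPT versus FOPT}

Here and in section 3, statements about large orders refer to first order in $1/\beta_0$. Let $b=\beta_0a(r^2)$ and $L=1/b$. On the circle, $\beta_0a(Q^2)=1/z$ with $z=L+i\varphi$.

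Setting $\mu=r$ in \eqref{cn} and averaging gives the FOPT series,
\begin{equation}\label{FO}
I^{\rm FO}=1+\frac2{\beta_0}\sum_{n\ge1}b^n\Big\{(n-1)!\,[u^n]\,e^{5u/3}F(u)\Omega_w(u)-\frac{\gamma_n}n\Big\}.
\end{equation}
The pole at $u=-1$ cancels because $\Omega_w(-1)=0$. Subtracting the other two poles leaves an entire function of exponential type. For some constant $\rho$, the braces therefore equal
\begin{equation}\label{FOasy}
-(n-1)!\,\Big(e^{5/3}w_1+\frac{e^{10/3}}{3\cdot2^n}\,w_2\Big)+O(\rho^n).
\end{equation}
\emph{Hence FOPT has a non-zero radius of convergence if and only if $w_1=w_2=0$.} These are also the conditions under which pure $1/Q^4$ and $1/Q^6$ terms drop out of the moment, as the OPE requires. The weights $w^k$ have $w_1=-k$ and $w_2=(k+2)(k-3)/2$, so none of them qualifies. Raising $k$ strengthens the leading renormalon.

For CIPT we need the Adler coefficients. They follow from \eqref{cn} with $F$ replaced by $(1+u)F=2/(1-u)-2/(2-u)$:
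\begin{equation}\label{dn}
d_n=2\beta_0^{n-1}\big\{(n-1)!\,(2e^{5/3}-2^{-n}e^{10/3})+O(\rho^n)\big\}.
\end{equation}
The $n$th CIPT term is $d_n\beta_0^{-n}J_n$, with $J_n=\av{v\,z^{-n}}$. The generating function $\sum_nJ_n\xi^{n-1}=\av{v/(z-\xi)}$ is a Cauchy integral. Its discontinuity across the segment traced by $z$ is proportional to $v$, so it is not entire and $\limsup|J_n|^{1/n}>0$. By \eqref{dn}, CIPT diverges for every weight and every $b>0$. The massless counterpart of this statement was proved in \cite{GHM}.

The difference between the two truncated series can also be calculated. The sums $\sigma_p(z)=\sum_{n=1}^N(n-1)!\,(pz)^{-n}$, with $p=1,2$, obey $\sigma_p'+p\,\sigma_p=1/z-N!\,p^{-N}z^{-N-1}$. Integrating from $L$ to $z$ gives
\begin{equation}
\sigma_p(z)=e^{-ip\varphi}\sigma_p(L)+\int_0^{i\varphi}\!dt\,\frac{e^{p(t-i\varphi)}}{L+t}-\frac{N!}{p^N}\int_0^{i\varphi}\!dt\,\frac{e^{p(t-i\varphi)}}{(L+t)^{N+1}} .
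\end{equation}
The first term is a polynomial of degree $N$ in $b$, and both methods keep it. The third starts at $b^{N+1}$, and only CIPT keeps it. The second term, the running mass and the sum over the $O(\rho^n)$ parts of \eqref{dn} are analytic in a fixed disc $|b|\le b_0$ and bounded there uniformly in $N$. By Cauchy's estimate they differ from their Taylor polynomials by $O((b/b_0)^{N+1})$. Up to this error,
\begin{equation}
I_N^{\rm CI}-I_N^{\rm FO}=-\frac{2\,N!}{\beta_0}\av{v\int_0^{i\varphi}\!dt\,\frac{2e^{5/3}e^{t-i\varphi}-2^{-N}e^{10/3}e^{2(t-i\varphi)}}{(L+t)^{N+1}}}.
\end{equation}

Now let $b\to0$ and truncate near the smallest term of the Adler series, $N=L+O(1)$. Stirling's formula gives $N!\,L^{-N-1}=\sqrt{2\pi b}\,e^{-L}(1+O(b))$, and $e^t(1+t/L)^{-N-1}=1+O(b)$ uniformly on the contour. The terms of relative size $2^{-N}$ and the Cauchy error are negligible. Writing $e^{-L}=\Lambda^2/r^2$ and using \eqref{Omega}, we arrive at
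\begin{gather}
I_N^{\rm CI}-I_N^{\rm FO}=\frac{4e^{5/3}}{\beta_0}\sqrt{2\pi b}\;\frac{\Lambda^2}{r^2}\,\big[\kappa_w+O(b)\big],\label{sep}\\
\kappa_w=\Omega_v'(1)=\frac{w_1}4+\frac12\sum_{j\ne1}\frac{w_j}{j-1} .\nn
\end{gather}
This is an analogue, for truncated sums, of the asymptotic separation of Hoang and Regner \cite{HR}. Their effect in the massless series is of order $\Lambda^4/r^4$, whereas \eqref{sep} is of order $\Lambda^2/r^2$. This accounts for the much larger discrepancy in the mass term. For $k=0,1,2,3$ one finds $\kappa_w=-\frac32,-\frac43,-\frac{11}{12},-\frac{13}{40}$. CIPT thus gives the smaller $|\delta^{m^2}|$ and the larger mass, as observed in \cite{EJS}. Since $\kappa_w$ is not proportional to $w_1$, no redefinition of the condensate can absorb the difference for all weights.

The same estimates give $J_N=L^{-N}[\Omega_v(1)+O(b)]$. The last CIPT term is therefore the right-hand side of \eqref{sep} with $\kappa_w$ replaced by $\Omega_v(1)=-w_1/2$. For $w_1=0$ and $\kappa_w\neq0$ it is smaller than the discrepancy by a factor $O(b)$. A rapid decrease of the CIPT terms, such as that found in \cite{EJS} for $k=0$, is then no measure of their accuracy.

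\section{Renormalon-free representation}

Because $1/F$ is a polynomial, a single differential operator removes all renormalons. The idea of cancelling a renormalon by a scale derivative is familiar from \cite{Revol}. We define
\begin{equation}\label{calD}
\cD(Q^2)=(1-\partial^2)\big(1+\tfrac12\partial\big)f(Q^2).
\end{equation}
The operator multiplies $(Q^2)^{-u}$ by $1/F(u)$. By \eqref{cn},
\begin{equation}\label{calDseries}
\cD=m_s^2\Big[1+\frac2{\beta_0}\sum_{n\ge1}\frac{(5/3)^n-\gamma_n}{n}\,(\beta_0a)^n\Big],
\end{equation}
and this series converges for $|\beta_0a|<3/5$.

For a weight with $w_1=w_2=0$, put
\begin{equation}
W(x)=\sum_{j\ne1,2}w_jF(j)\,x^j+\lambda_{-1}x^{-1}+\lambda_1x+\lambda_2x^2 .
\end{equation}
Then $(1-\partial^2)(1-\frac12\partial)W=w$ for any $\lambda_i$. We fix the $\lambda_i$ by $W=\partial W=\partial^2W=0$ at $x=1$. This is a Vandermonde system with nodes $-1,1,2$, so it has a unique solution. Three partial integrations now produce no boundary terms, and
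\begin{equation}\label{identity}
\av{wf}=\av{W\cD}.
\end{equation}
This identity holds for any smooth $f$, and so also in full QCD. Truncating $\cD$ instead of the Adler function defines a modified contour improvement. The lowest admissible weight with a double zero at $x=1$ belongs to a family used for $\alpha_s$ in \cite{PRS}. This weight and its kernel are
\begin{equation}\label{wstar}
w_*=(1-x)^2(1+2x+3x^2)=1-4x^3+3x^4,\qquad W_*=-\frac{(1-x)^5}{5x} .
\end{equation}

Applying \eqref{identity} to $e^{-iu\varphi}$ gives $F\Omega_w=\Omega_W$. The first term in the braces of \eqref{FO} is then $\av{W(5/3-i\varphi)^n}/n$, and FOPT sums to
\begin{equation}\label{sum}
I=1-\frac2{\beta_0}\Big\{\av{W\ln\big[1-b\big(\tfrac53-i\varphi\big)\big]}+\int_0^b\frac{\gamma(t)-1}t\,dt\Big\}.
\end{equation}
The series converges for
\begin{equation}
b<b_c=\big(\pi^2+\tfrac{25}9\big)^{-1/2}=0.281 .
\end{equation}
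This is its exact radius of convergence, because the generating function $\av{W/(\xi-5/3+i\varphi)}$ has a discontinuity along a segment whose ends lie at $|\xi|=1/b_c$. With $\beta_0=9/4$ the condition reads $\alpha_s(r^2)<0.39$. It holds throughout the window $1.6\le r\le2$ GeV of \cite{EJS}.

The modified contour improvement converges in the larger range $b<3/5$, since $|1/z|\le b$ on the circle. To find its sum, insert $m_s^2(Q^2)/m_s^2(r^2)=1+(2/\beta_0)\int_b^{1/z}\gamma(t)\,dt/t$ into \eqref{calDseries}. This gives
\begin{equation}
\frac{\cD}{m_s^2(r^2)}=1-\frac2{\beta_0}\Big\{\ln\big[b\big(z-\tfrac53\big)\big]+\int_0^b\frac{\gamma(t)-1}t\,dt\Big\}.
\end{equation}
As $\av W=1$, the average with $W$ is again \eqref{sum}.

For these weights the mass correction thus has a definite value, with no summation prescription, and two different expansions converge to it. Eq.~\eqref{sep} then measures the error of standard CIPT. For $w_*$ its coefficient is $\kappa_{w_*}=-1$.

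\section{Analysis}

\subsection{The $\phi$ sum rule}

We now test these findings on the known orders of full QCD with three flavours. The non-singlet series of the strange current is \cite{CK,BCK04}
\begin{equation}\label{full}
f/m_s^2=1+2.667a+24.14a^2+250.47a^3 .
\end{equation}
The running is given by $\partial a=-\frac94a^2-4a^3-\dots$ and $\partial\ln m_s^2=-2a-7.583a^2-24.84a^3-\dots$ \cite{RG}. Through $a^3$ it follows that
\begin{equation}
\frac{\partial f}{m_s^2}=-2a-18.92a^2-212.65a^3,\qquad
\frac{\partial^2f}{m_s^2}=8.5a^2+146.13a^3,\qquad
\frac{\partial^3f}{m_s^2}=-55.25a^3 .
\end{equation}
The integrands of the standard and modified contour improvement are therefore
\begin{align}
(1-\partial)f/m_s^2&=1+4.667a+43.06a^2+463.1a^3,\nn\\
\cD/m_s^2&=1+1.667a+6.18a^2+25.6a^3 .
\end{align}
The operator \eqref{calD} has no adjustable parameter, yet it removes 90\% of the four-loop coefficient of \eqref{full}. What remains is close to the large-$\beta_0$ values $1.667$, $8.44$ and $19.8$ from \eqref{calDseries}. A plausible reason is that $1+\partial$ annihilates the quark condensate term of $Q^2\Pi$ up to $O(a^2)$ for any $n_f$.

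The FOPT moments are obtained from $\av{wf}=\Omega_w(-\partial)f(r^2)$. With $a=a(r^2)$,
\begin{align}
w^{k=0}:\quad I^{\rm FO}&=1+4.33a+30.4a^2+205a^3,\nn\\
w^{k=2}:\quad I^{\rm FO}&=1+6.03a+58.7a^2+616a^3,\\
w_*:\quad I^{\rm FO}&=1+3.83a+23.4a^2+124a^3 .\nn
\end{align}
At $a=0.1$ the corrections for $k=2$, one of the central choices of \cite{EJS}, do not decrease at all. Those for $w_*$ decrease fastest. This is the ordering expected from \eqref{FOasy}.

For $w_*$ and $a(r^2)=0.1$ the contour integrals can be estimated by hand. Two Runge--Kutta steps with four-loop running give, at $\varphi=\pi/3$ and $2\pi/3$,
\begin{equation}
a=0.0914-0.0262i,\ \ 0.0743-0.0408i;\qquad
\frac{m_s^2(Q^2)}{m_s^2(r^2)}=0.895-0.282i,\ \ 0.702-0.413i .
\end{equation}
Both kernels vanish to high order at $x=1$, so we use the six-point trapezoidal rule, whose error we estimate at $0.02$ or less. Order by order,
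\begin{align}
\text{FOPT:}\quad I&=1+0.383+0.234+0.124=1.74,\nn\\
\text{modified CIPT:}\quad I&\simeq1.31+0.26+0.11+0.05=1.73,\\
\text{standard CIPT:}\quad I&\simeq0.76+0.25+0.14+0.08=1.23 .\nn
\end{align}
The first two agree well within their last terms, and the last term of the modified series is 3\% of its sum. Standard CIPT lies 30\% lower, which is six times its own last term and has the sign of \eqref{sep}.

According to \cite{EJS}, using FOPT would lower their mass by 25--40\%. The resulting range, 83--104 MeV, contains the present world average. This is only a consistency check, since their central moments contain the $u=1$ renormalon. A new determination should use weights such as $w_*$. It would have to control duality violations and the condensates of dimension 8 and 10, which this weight retains.

\subsection{The flavour-breaking sum rules}

In the difference of the isovector and strange vector moments \cite{Narison,EJS}, the massless non-singlet series cancels. With the weight $w_*$, the whole perturbative contribution through $O(m_s^2)$ is then convergent in the large-$\beta_0$ limit and is given by \eqref{sum}.

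The $ud-us$ difference in $\tau$ decays involves $C-\Delta$. The function $H$ has double poles at $u=-1,-2,\dots$ and $u=3,4,\dots$, so here the series remains asymptotic. However, $H$ is regular at $u=1$ and $u=2$. The operator \eqref{calD} therefore moves the first infrared renormalon from $u=1$ to $u=3$. On the full four-loop series \cite{BCK05} it acts as
\begin{equation}
m_s^2\,(1+2.333a+19.93a^2+208.75a^3)\ \longrightarrow\ m_s^2\,(1+1.333a+2.68a^2+8.7a^3).
\end{equation}
Eq.~\eqref{identity} can thus also be applied to the spin $0+1$ sum rules for $m_s$ and $|V_{us}|$.

\section{Conclusions}

We have obtained the dimension 2 term of the vector and axial-vector correlators to all orders in the large-$\beta_0$ limit. For the strange vector current it is generated, through \eqref{cn}, by
\begin{equation}
F(u)=\frac2{(1+u)(1-u)(2-u)} .
\end{equation}
The pole at $u=1$ belongs to the quark condensate and produces the difference \eqref{sep} between CIPT and FOPT. Precisely for the weights without linear and quadratic terms, the FOPT series converges. It does so at physical values of the coupling, and its sum is \eqref{sum}. Standard CIPT diverges, while the modified form \eqref{identity} converges to the same sum.

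In this limit, the choice between the two methods raised in \cite{EJS} is therefore decided in favour of FOPT. Beyond it we do not claim convergence, but the four-loop series of full QCD follows the same pattern. The application to measured spectral functions remains to be done.

\end{document}
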